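\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\IW}{\mathcal{W}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the forecasting rates\\[2pt]
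for encoder-decoder neural networks}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a stationary multivariate autoregression whose evolution function
factors through a low-dimensional space, and its least squares estimator over
sparse encoder-decoder networks. Phandoidaen and Richter bounded the expected
forecast error under absolute regularity and under functional dependence, with a
separate theory for each case. We give one short, self-contained proof of both
bounds. It compares each loss with its conditional mean given the past $q$ steps
earlier. The only probabilistic maximal inequality needed is Jensen's inequality
for finitely many exponential supermartingales. The approximating networks are
built directly, together with a bound on their Lipschitz constant. Under
polynomially decaying functional dependence, the proof yields a faster rate than
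the original one.
\end{abstract}

\section{Introduction}

Deep ReLU networks can estimate a composite regression function at a rate which
depends on the number of arguments of its building blocks rather than on the
dimension of the data \cite{SH}. In forecasting, the inputs are past values of
the response, and one needs such a statement for dependent samples.

Let $(X_i)_{i\in\IZ}$ be a strictly stationary process in $\IR^d$, observed at
times $1,\dots,n$, with
\begin{equation}\label{model}
 X_i=f_0(\IX_{i-1})+\eps_i,\qquad
 \IX_{i-1}:=(X_{i-1},\dots,X_{i-r}),\qquad i=r+1,\dots,n.
\end{equation}
Fix a measurable weight $\IW:\IR^{dr}\to[0,1]$ which vanishes outside
$Q:=[0,1]^{dr}$. The excess forecast error of a predictor $f$ is
\begin{equation}\label{risk}
 D(f):=\IE\,\ell_f(\IX_r),\qquad \ell_f:=\frac1d\,|f-f_0|_2^2\,\IW .
\end{equation}
Phandoidaen and Richter \cite[Theorems 3.7 and 3.8]{PR} showed that, if $f_0$ has
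an encoder-decoder structure, a network estimator $\hat f$ with about $N\log n$
active parameters satisfies
\begin{equation}\label{goal}
 \IE D(\hat f)\lesssim \Lambda\Big(\frac{N\log(n)^3}{n}\Big)+N^{-2A}.
\end{equation}
Here $A$ measures the smoothness of $f_0$, and $\Lambda$ is computed from either
the absolutely regular mixing coefficients or the functional dependence measure
of \cite{Wu}. Under mixing, their proof couples blocks with independent copies,
bounds variances by Orlicz norms and combines the resulting terms by convex
duality. Under functional dependence, it uses the dyadic decomposition of
\cite{PR2} with Bernstein's inequality on every scale. The approximating network
is taken from \cite{SH} and then differentiated to find its Lipschitz constant.

Later work on networks under mixing includes \cite{MS,KFK,BN}. The closest is
that of Kurisu, Fukami and Koike \cite{KFK}, who treat exponential and all
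polynomial mixing rates by blocking and by inequalities for self-normalized
martingales. The bounds of \cite{BN} rest on coupling and peeling. Almost sure
rates under geometrically decaying functional dependence are given in \cite{BKL}.
We know of no other proof of \eqref{goal} for general summable functional
dependence.

Our contribution is a short proof of \eqref{goal} in both cases. First, we prove
one oracle inequality which holds without any dependence condition. It needs only
a \emph{lower} bound for empirical means of the \emph{nonnegative} functions
$\ell_f$. Such a bound follows from $e^{-y}\le1-y+y^2/2$ for $y\ge0$, once each
summand is compared with its conditional mean given the past $q$ steps earlier.
No ghost sample, coupling or variance estimate is required. The dependence enters
through a single remainder $\Gamma(q)$, which is easy to bound in both settings.
Second, we obtain accuracy and Lipschitz continuity of the approximating network
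at once, by measuring all errors in a norm that contains the Lipschitz constant.
No approximation, entropy or empirical process theorem is quoted.

The individual devices are known. The splitting into a noise term with a negative
quadratic offset and a one-sided design term comes from \cite{LRS} and, for
dependent data, from \cite{ZT}. Delayed conditioning along residue classes is used
in \cite{AD,ACN}. The martingale projections are those of \cite{Wu}, and the
supermartingale we apply to them is of the type in \cite{BT,Del}. A remainder
bound of the same form as Lemma \ref{lem_dep} appears in \cite{PR,PR2}. Sawtooth
multiplication and local Taylor polynomials were used for ReLU approximation in
\cite{Ya,SH}, wide sawtooth layers in \cite{LSYZ}, and derivative bounds for
product networks in \cite{GKP,PR}. The entropy count is that of \cite{SH}. The
simplification lies in how these devices are combined.

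Section \ref{sec_model} sets up the model and the estimators. Section
\ref{sec_rates} states the rates and derives them from the oracle inequality of
Section \ref{sec_oracle} and the network bounds of Section \ref{sec_approx}.
Section \ref{sec_concl} concludes, and the probabilistic proofs are in Section
\ref{sec_proofs}.

We write $|\cdot|_\nu$ for the $\nu$-norm of a vector, $|\cdot|_0$ for the number
of nonzero entries, and $\|Z\|_\nu:=(\IE|Z|^\nu)^{1/\nu}$. Lipschitz constants
$\|f\|_{Lip}$ refer to $|\cdot|_\infty$ in both domain and range, and
$\|f\|_Q:=\sup_{x\in Q}|f(x)|_\infty$. The constants in $\lesssim$, $\asymp$ and
$O(\cdot)$ do not depend on $n$ or $N$. Sums over $i$ run from $r+1$ to $n$, and
$n_r:=n-r$.

\section{The model and the network estimators}\label{sec_model}

\begin{assum}[Noise]\label{ass_noise}
The $\eps_i$ are i.i.d.\ and centered, and $\eps_i$ is independent of
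$X_1,\dots,X_{i-1}$. For some $C_\eps>0$, all components satisfy
$\|\eps_{ij}\|_k\le C_\eps\sqrt k$ for all $k\in\IN$.
\end{assum}

\subsection{Structure and smoothness of the evolution}

Let $\lfloor\beta\rfloor_-$ be the largest integer strictly below $\beta$. The
H\"older ball $C^\beta([0,1]^t,K)$ consists of all $g:[0,1]^t\to\IR$ with
\[
 \sum_{|\alpha|<\beta}\sup_x|\partial^\alpha g(x)|
 +\sum_{|\alpha|=\lfloor\beta\rfloor_-}\sup_{x\ne y}
 \frac{|\partial^\alpha g(x)-\partial^\alpha g(y)|}
      {|x-y|_\infty^{\beta-\lfloor\beta\rfloor_-}}\le K .
\]

\begin{assum}[Encoder-decoder structure]\label{ass_structure}
On $Q$ we have $f_0=g_3\circ g_2\circ g_1$, where
\[
 g_1:Q\to[0,1]^{d'},\qquad g_2:[0,1]^{d'}\to[0,1]^{\tilde d},\qquad
 g_3:[0,1]^{\tilde d}\to\IR^d .
\]
Each component of $g_k$ is a function of $t_k$ of its arguments and, as such,
belongs to $C^{\beta_k}([0,1]^{t_k},K)$, with $\beta_k\ge1$ and $K\ge1$.
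\end{assum}

The encoder is $g_2\circ g_1$ and the decoder is $g_3$. We put
$A:=\min_k\beta_k/t_k$. Each $g_k$ is $K$-Lipschitz, so on $Q$ the function $f_0$
is $K^3$-Lipschitz and bounded by $K$.

\subsection{Networks and estimators}

Let $\sigma(z):=\max\{z,0\}$, and let $\sigma_v(x):=\sigma(x-v)$ componentwise. A
network of depth $L$ with widths $p=(p_0,\dots,p_{L+1})$ is a function
\begin{equation}\label{net}
 f(x)=W^{(L)}\sigma_{v^{(L)}}W^{(L-1)}\cdots W^{(1)}\sigma_{v^{(1)}}W^{(0)}x,
 \qquad W^{(j)}\in\IR^{p_{j+1}\times p_j},\quad v^{(j)}\in\IR^{p_j}.
\end{equation}
Its parameters are the entries of the $W^{(j)}$ and $v^{(j)}$. Take $p_0=dr$,
$p_{L_1}=\tilde d$ and $p_{L+1}=d$. The class $\sF(L,L_1,p,s,F)$ consists of the
networks whose parameters lie in $[-1,1]$, of which at most $s$ are nonzero, and
for which $|f|_\infty\le F$ everywhere. Its subclass
$\sF(L,L_1,p,s,F,\Lip)$ is defined by $\|f\|_{Lip}\le\Lip$. The estimators
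$\hat f^{net}$ and $\hat f^{net,lip}$ are measurable minimizers of
\begin{equation}\label{erm}
 \hat R_n(f):=\frac1n\sum_i\frac1d\,|X_i-f(\IX_{i-1})|_2^2\,\IW(\IX_{i-1})
\end{equation}
over these two classes. Everything below remains valid if the bounds $F$ and
$\Lip$ are imposed only on $Q$.

\begin{rem}
We have made explicit some conventions which \cite{PR} uses in its proofs. The
noise is centered and independent of the past. The decoder is defined on the unit
cube. The risk is the excess risk \eqref{risk}, as in \cite[Section 7.2]{PR}; the
full forecast error exceeds it by the constant
$d^{-1}\IE|\eps_n|_2^2\,\IE\IW(\IX_r)$.
\end{rem}

\section{Convergence rates under dependence}\label{sec_rates}

\subsection{Absolute regularity}

The mixing coefficients are
\[
 \beta^{mix}(k):=\frac12\sup\sum_{a,b}|\IP(U_a\cap V_b)-\IP(U_a)\IP(V_b)|,
\]
with the supremum over finite partitions $(U_a)$ in $\sigma(X_i:i\le0)$ and
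$(V_b)$ in $\sigma(X_i:i\ge k)$. They are nonincreasing in $k$.

\begin{assum}\label{ass_mix}
The function $\phi:[0,\infty)\to[0,\infty)$ is convex with $\phi(0)=0$, its
conjugate $\phi^*(y):=\sup_{z\ge0}\{yz-\phi(z)\}$ is finite, and
$C_\phi:=\sum_{k\ge0}(\phi^*(k+1)-\phi^*(k))\beta^{mix}(k)<\infty$.
\end{assum}

With $\psi(y):=y\phi^*(y)$, put $\Lambda^{mix}(x):=\lceil\psi^{-1}(1/x)\rceil x$.
The further conditions on $\phi$ and the submultiplicativity of $\beta^{mix}$ in
\cite[Assumption 3.1]{PR} will not be needed.

\subsection{Functional dependence}

Suppose that $X_i=J(\zeta_i,\zeta_{i-1},\dots)$ for a measurable $J$ and i.i.d.\
variables $\zeta_i$, for instance $\zeta_i=\eps_i$. Let $X_i^{*(k)}$ arise from
$X_i$ when $\zeta_k$ is replaced by an independent copy, and set
$\delta_\nu^X(k):=\max_j\|X_{ij}-X_{ij}^{*(i-k)}\|_\nu$. This is zero for $k<0$.

\begin{assum}\label{ass_dep}
For a given $L_\sG>0$, there are $\theta\in(0,1]$ and a nonincreasing summable
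sequence $\Delta$ with
$L_\sG\max_{1\le l\le r}\delta_{2\theta}^X(k-l)^\theta\le\Delta(k)$ for all
$k\ge0$.
\end{assum}

Let $\tilde V(z):=\sqrt z+\sum_{j\ge0}\min\{\sqrt z,\Delta(j)\}$. For $x>0$, put
$\Lambda^{dep}(x):=\sqrt x\,\bar y(x)$, where $\bar y(x)$ is any positive number
with $\tilde V(\sqrt x\,\bar y(x))\le\bar y(x)$.

\subsection{Conditions on the network}

\begin{assum}\label{ass_net}
The bound $F\ge K$ is fixed, $N\in\{1,\dots,n\}$, and
\[
 L_1\asymp L-L_1\asymp\log n,\qquad
 N\lesssim\min_{j\in\{1,\dots,L\}\setminus\{L_1\}}p_j,\qquad s\asymp N\log n .
\]
\end{assum}

This is implied by \cite[Assumption 3.6]{PR}, which also prescribes the constants
in the lower bounds for $L_1$ and $L-L_1$.

\subsection{Main results}

Throughout, $x_n:=N\log(n)^3/n$. The last bound in each theorem is the statement
of \cite{PR}.

\begin{thm}[Mixing]\label{thm_mix}
Under Assumptions \ref{ass_noise}, \ref{ass_structure} and \ref{ass_net},
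\[
 \IE D(\hat f^{net})\lesssim\inf_{q\in\IN}\{qx_n+\beta^{mix}(q)\}+N^{-2A}.
\]
If Assumption \ref{ass_mix} holds as well, then
$\IE D(\hat f^{net})\lesssim\Lambda^{mix}(x_n)+N^{-2A}$.
\end{thm}

\begin{proof}
As $D\le4F^2$ on the class and $N^{-2A}\ge n^{-2A}$, we may assume that $n$ is
large. Apply Theorem \ref{thm_oracle} with $\eta=1/2$ and $\delta=1/n$. By
Proposition \ref{prop_entropy} we can take $H\asymp N\log(n)^3$, and Theorem
\ref{thm_approx} gives $\inf_fD(f)\lesssim N^{-2A}$. Hence, uniformly in
$q\in\IN$,
\begin{equation}\label{common}
 \IE D(\hat f^{net})\lesssim qx_n+\Gamma(q)+N^{-2A}.
\end{equation}
Replace $q$ by $q+r\le(r+1)q$ and use Lemma \ref{lem_mix}. This proves the first
claim.

For the second, take $q=\lceil\psi^{-1}(1/x_n)\rceil$, so that
$qx_n=\Lambda^{mix}(x_n)$ and $1/\phi^*(q)\le qx_n$. Since $\phi^*(0)=0$, $\phi^*$
is nondecreasing and $\beta^{mix}$ is nonincreasing, we have
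$\phi^*(q)\beta^{mix}(q)\le C_\phi$. Thus $\beta^{mix}(q)\le C_\phi qx_n$.
\end{proof}

\begin{thm}[Functional dependence]\label{thm_dep}
Let Assumptions \ref{ass_noise}, \ref{ass_structure} and \ref{ass_net} hold, and
let $\|\IW\|_{Lip}\le1/\varsigma$. There is a constant $C_L$, independent of $n$,
with the following property. If $\Lip\ge C_L$ and Assumption \ref{ass_dep} holds
with $L_\sG=2dr\big(\frac2\varsigma+\frac{\Lip+K}F\big)$, then
\[
 \IE D(\hat f^{net,lip})
 \lesssim\inf_{q\in\IN}\Big\{qx_n+\sqrt{x_n}\sum_{j\ge q}\Delta(j)\Big\}+N^{-2A}
 \le\Lambda^{dep}(x_n)+N^{-2A}.
\]
The implied constant does not depend on $\Lip$ or $\Delta$.
\end{thm}

\begin{proof}
Put $C_L:=\max\{C_1,K^3,F\}$ with $C_1$ from Theorem \ref{thm_approx}. Then
\eqref{common} holds for $\hat f^{net,lip}$ by the same argument. For $f$ in the
class, $|f-f_0|_2^2/(4F^2d)$ has values in $[0,1]$ on $Q$, and its Lipschitz
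constant there is at most $(\Lip+K^3)/F\le2\Lip/F$. Since $\IW$ vanishes outside
$Q$, the function $\ell_f/(4F^2)$ is Lipschitz on $\IR^{dr}$ with constant
$1/\varsigma+2\Lip/F\le L_\sG/(dr)$. Moreover $L_\sG\ge dr$. So Lemma
\ref{lem_dep} applies and gives the first inequality.

For the second, write $\lambda:=\Lambda^{dep}(x_n)$, and let $q\ge1$ be minimal
with $\Delta(q)\le\sqrt\lambda$. Then
\[
 \lambda\ge\sqrt{x_n}\,\tilde V(\lambda)
 \ge q\sqrt{x_n\lambda}+\sqrt{x_n}\sum_{j\ge q}\Delta(j).
\]
In particular $\lambda\ge x_n$, so the first term on the right is at least $qx_n$.
\end{proof}

\begin{cor}[Polynomial decay]\label{cor}
In Theorem \ref{thm_mix}, suppose that $\beta^{mix}(k)\lesssim k^{-\alpha}$ with
$\alpha>0$, and put $\gamma:=\frac\alpha{\alpha+1}$. In Theorem \ref{thm_dep},
suppose that $\Delta(k)\lesssim k^{-\alpha}$ with $\alpha>1$, and put
$\gamma:=1-\frac1{2\alpha}$. With $N=\lceil n^{\gamma/(2A+\gamma)}\rceil$, the
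respective estimator satisfies
\[
 \IE D(\hat f)\lesssim n^{-\frac{2A\gamma}{2A+\gamma}}\log(n)^{3\gamma}.
\]
\end{cor}

\begin{proof}
In both cases the choice $q=\lceil x_n^{\gamma-1}\rceil$ bounds the infimum by a
multiple of $x_n^\gamma$.
\end{proof}

Under functional dependence, \cite{PR} has $\gamma=\frac\alpha{\alpha+1}$, which
is smaller than $1-\frac1{2\alpha}$ for every $\alpha>1$.

\section{An oracle inequality for empirical risk minimizers}\label{sec_oracle}

Let $\sF$ be any class of measurable functions $\IR^{dr}\to\IR^d$ with
$\|f\|_Q\le F$ for all $f\in\sF\cup\{f_0\}$, and let $\hat f$ minimize \eqref{erm}
over $\sF$. Let $\sF_\delta\subset\sF$ be a $\delta$-net for $\|\cdot\|_Q$ with at
most $e^H$ elements, $H>0$. The functions in
\[
 \sG:=\{\ell_f/(4F^2):f\in\sF_\delta\}
\]
take values in $[0,1]$. For $h\in\sG$ write $h_i:=h(\IX_{i-1})$. Given a
filtration $(\sA_i)_{i\in\IZ}$ to which $(X_i)$ is adapted, define
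\[
 \Gamma(q):=\IE\max_{h\in\sG}\frac1{n_r}\sum_i
 \big(\IE h_i-\IE[h_i\mid\sA_{i-q}]\big)\ \ge0 .
\]

\begin{thm}\label{thm_oracle}
Under Assumption \ref{ass_noise}, for all $q\in\IN$ and $\eta\in(0,1)$,
\[
 (1-\eta)^2\,\IE D(\hat f)\le\inf_{f\in\sF}D(f)
 +\frac{(32C_\eps^2+4F^2q)H}{\eta\,n_r}+4F^2\Gamma(q)+(2C_\eps+8F)\delta .
\]
\end{thm}

The two notions of dependence are used only to bound $\Gamma$.

\begin{lem}[Mixing]\label{lem_mix}
For $\sA_i=\sigma(X_k:k\le i)$ and $q\in\IN$, we have
$\Gamma(q+r)\le\beta^{mix}(q)$.
\end{lem}

\begin{lem}[Functional dependence]\label{lem_dep}
Let Assumption \ref{ass_dep} hold with $L_\sG\ge dr$, and let
$\|h\|_{Lip}\le L_\sG/(dr)$ for all $h\in\sG$. For
$\sA_i=\sigma(\zeta_k:k\le i)$ and $q\in\IN$, we have
\[
 \Gamma(q)\le2\sqrt{H/n_r}\,\sum_{j\ge q}\Delta(j).
\]
\end{lem}

\section{Conclusion}\label{sec_concl}

Both rates in \eqref{goal} come from one trade-off. Conditioning on the past $q$
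steps earlier multiplies the entropy term by $q$ and leaves a remainder
$\Gamma(q)$, which decays with the dependence. Any other notion of dependence that
bounds $\Gamma(q)$ can be inserted into \eqref{common} in the same way. We have
not addressed whether the exponents in Corollary \ref{cor} are optimal.

\section{Appendix: Proofs for Section \ref{sec_oracle}}\label{sec_proofs}

\subsection{A maximal inequality}

\begin{lem}\label{lem_max}
Let $(\sB_k)_{k=0}^m$ be a filtration, and let $a$ range over a set with at most
$e^H$ elements. If the $\xi_k(a)$ are integrable and $\sB_k$-measurable with
$\IE[e^{\xi_k(a)}\mid\sB_{k-1}]\le1$, then
$\IE\max_a\sum_{k=1}^m\xi_k(a)\le H$.
\end{lem}

\begin{proof}
By Jensen's inequality and successive conditioning,
\[
 \exp\Big(\IE\max_a\sum_k\xi_k(a)\Big)\le\sum_a\IE\prod_ke^{\xi_k(a)}\le e^H.
 \qedhere
\]
\end{proof}

\subsection{The oracle inequality}

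\begin{proof}[Proof of Theorem \ref{thm_oracle}]
Put $u_f:=\frac2d\IW\,(f-f_0)$ and
\[
 \hat D(f):=\frac1{n_r}\sum_i\ell_f(\IX_{i-1}),\qquad
 U(f):=\frac1{n_r}\sum_i\langle\eps_i,u_f(\IX_{i-1})\rangle .
\]
Expanding the square in \eqref{erm} shows that $\hat f$ minimizes $\hat D-U$. For
fixed $f$ this quantity has mean $D(f)$, so
$\IE(\hat D-U)(\hat f)\le\inf_\sF D$. Now evaluate the identity
\[
 (1-\eta)^2D=(\hat D-U)+(U-\eta\hat D)+(1-\eta)\big((1-\eta)D-\hat D\big)
\]
at $\hat f$. In the last two terms, replace $\hat f$ by a nearest element of
$\sF_\delta$. This changes $\ell_f$ by at most $4F\delta$ and each component of
$u_f$ by at most $2\delta/d$, so it costs at most $(2C_\eps+8F)\delta$ in
expectation. It remains to prove
\begin{align}
 \IE\max_{\sF_\delta}\,(U-\eta\hat D)&\le\frac{32C_\eps^2H}{\eta\,n_r},
 \label{noise}\\
 \IE\max_{\sF_\delta}\big((1-\eta)D-\hat D\big)
 &\le4F^2\Big(\frac{qH}{\eta\,n_r}+\Gamma(q)\Big).\label{design}
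\end{align}

\emph{The noise term.} For $u\in\IR^d$, the centered variable
$Z:=\langle\eps_i,u\rangle$ satisfies $\|Z\|_k\le c\sqrt k$ with
$c:=C_\eps|u|_1$. With an independent copy $Z'$, and since $(2k)!\ge k^kk!$,
\[
 \IE e^Z\le\IE e^{Z-Z'}\le1+\sum_{k\ge1}\frac{(8c^2k)^k}{(2k)!}\le e^{8c^2}.
\]
Moreover $|u_f|_1^2\le d|u_f|_2^2\le4\ell_f$. Hence, for
$\lambda:=\eta/(32C_\eps^2)$, the variables
\[
 \xi_i(f):=\lambda\big\{\langle\eps_i,u_f(\IX_{i-1})\rangle
 -\eta\,\ell_f(\IX_{i-1})\big\}
\]
satisfy $\IE[e^{\xi_i(f)}\mid X_1,\dots,X_{i-1}]\le1$. Lemma \ref{lem_max} gives
\eqref{noise}.

\emph{The design term.} For $y\in[0,1]$ we have
$e^{-\eta y}\le1-\eta y+\eta^2y^2/2\le1-\eta(1-\eta)y$. Together with
$1+z\le e^z$, this shows that
\[
 \xi_i(h):=\eta\big\{(1-\eta)\IE[h_i\mid\sA_{i-q}]-h_i\big\}
\]
satisfies $\IE[e^{\xi_i(h)}\mid\sA_{i-q}]\le1$. As $\xi_i(h)$ is
$\sA_i$-measurable, Lemma \ref{lem_max} applies along each residue class of $i$
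modulo $q$. Adding the $q$ bounds gives $\IE\max_h\sum_i\xi_i(h)\le qH$. Now
\eqref{design} follows by averaging over $i$ in
\[
 (1-\eta)\IE h_i-h_i
 =\eta^{-1}\xi_i(h)+(1-\eta)\big(\IE h_i-\IE[h_i\mid\sA_{i-q}]\big).\qedhere
\]
\end{proof}

\subsection{The remainder under the two dependence conditions}

\begin{proof}[Proof of Lemma \ref{lem_mix}]
Fix $i$. Choose a partition $(U_h)_{h\in\sG}$ in $\sA_{i-r-q}$ such that, on
$U_h$, the function $h$ attains the maximum of
$\IE h_i-\IE[h_i\mid\sA_{i-r-q}]$. The expectation of this maximum equals
\[
 \int_0^1\sum_{h\in\sG}
 \big\{\IP(U_h)\IP(h_i>y)-\IP(U_h\cap\{h_i>y\})\big\}\,dy .
\]
For fixed $y$, the events $\{h_i>y\}$, $h\in\sG$, generate a finite partition
$(V_b)$ in $\sigma(X_k:k\ge i-r)$. The integrand is the sum of some of the numbers
$\IP(U_h)\IP(V_b)-\IP(U_h\cap V_b)$. All these numbers add up to zero, so the
integrand is at most half the sum of their absolute values, and hence at most
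$\beta^{mix}(q)$. Finally, a maximum of averages is at most the average of the
maxima.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_dep}]
Put $Y_{ij}(h):=\IE[h_i\mid\sA_{i-j-1}]-\IE[h_i\mid\sA_{i-j}]$. By backward
martingale convergence and the zero-one law,
$\IE h_i-\IE[h_i\mid\sA_{i-q}]=\sum_{j\ge q}Y_{ij}(h)$ in $L^1$. It therefore
suffices to show, for each $j$, that
\begin{equation}\label{proj}
 \IE\max_{h\in\sG}\sum_iY_{ij}(h)\le2\sqrt{n_rH}\,\Delta(j).
\end{equation}
Let $\IX^*_{i-1}$ be $\IX_{i-1}$ with $\zeta_{i-j}$ replaced by an independent
copy. Then $Y_{ij}(h)=\IE[h(\IX^*_{i-1})-h(\IX_{i-1})\mid\sA_{i-j}]$. With
$\kappa:=L_\sG/(dr)\ge1$, we have
$|h(x)-h(x')|\le\min\{1,\kappa|x-x'|_\infty\}\le\kappa|x-x'|_\infty^\theta$. Hence
\begin{equation}\label{envelope}
 \IE\max_hY_{ij}(h)^2\le\kappa^2\,\IE|\IX^*_{i-1}-\IX_{i-1}|_\infty^{2\theta}
 \le\kappa^2dr\max_{1\le l\le r}\delta^X_{2\theta}(j-l)^{2\theta}\le\Delta(j)^2 .
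\end{equation}
For all real $y$ we have $e^{y-y^2/2}\le1+y+y^2/2$. Indeed, the logarithm of the
right side minus that of the left vanishes at $0$ and has derivative
$y(2+y+y^2)/(2+2y+y^2)$, which has the sign of $y$. Since
$\IE[Y_{ij}(h)\mid\sA_{i-j-1}]=0$, it follows that for $\lambda>0$ the variables
\[
 \xi_i(h):=\lambda Y_{ij}(h)
 -\frac{\lambda^2}2\big(Y_{ij}(h)^2+\IE[Y_{ij}(h)^2\mid\sA_{i-j-1}]\big)
\]
satisfy the hypothesis of Lemma \ref{lem_max} for the filtration $(\sA_{i-j})_i$.
By that lemma and \eqref{envelope}, the left side of \eqref{proj} is at most
$H/\lambda+\lambda n_r\Delta(j)^2$. Minimizing over $\lambda$ proves \eqref{proj}.
\end{proof}

\section{Approximation error and entropy}\label{sec_approx}

\begin{thm}\label{thm_approx}
Under Assumptions \ref{ass_structure} and \ref{ass_net}, there is a constant $C_1$
such that, for all large $n$, some $f^*\in\sF(L,L_1,p,s,F,C_1)$ satisfies
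$\|f^*-f_0\|_Q\lesssim N^{-A}$.
\end{thm}

\begin{prop}\label{prop_entropy}
Under Assumption \ref{ass_net}, every $\sF\subset\sF(L,L_1,p,s,F)$ contains a
$(1/n)$-net for $\|\cdot\|_Q$ whose log-cardinality is $O(N\log(n)^3)$, uniformly
in $\sF$.
\end{prop}

\subsection{Operations on networks}

The \emph{size} of a network \eqref{net} is the largest of the numbers $p_j$ and
$|W^{(j)}|_0$. During the construction, parameters may be bounded by any constant
independent of $n$. All networks have depth at least one, and a continuous
piecewise linear function of one variable is a network of depth one. We use four
rules.
\begin{enumerate}[(R1)]
\item The depth can be increased without increasing the size, because the
nonnegative values of a hidden layer pass unchanged through an identity layer.
\item Networks with a common input can be run in parallel, after equalizing their
depths. Scalar outputs can then be added with bounded coefficients. The size is at
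most the sum of the sizes.
\item Any number of networks can be composed by writing $z=\sigma(z)-\sigma(-z)$
at each junction. This adds one layer per junction and at most doubles the largest
size.
\item Parameters bounded by $B\in\IN$ can be brought into $[-1,1]$, at the same
depth and at most $B^4$ times the size. To do so, replace each hidden unit by
$B^2$ copies. Divide the biases and the first and last matrices by $B$, and the
other matrices by $B^2$. Each copy then carries $1/B$ times the original value,
and the output is unchanged.
\end{enumerate}

\subsection{Approximation with a bounded Lipschitz constant}

For a function $u$ on a cube, put $\|u\|_*:=\sup|u|+\|u\|_{Lip}$. Then
$\|uv\|_*\le\|u\|_*\|v\|_*$ and
$\|u\circ\Phi\|_*\le\max\{1,\|\Phi\|_{Lip}\}\|u\|_*$.

\begin{lem}\label{lem_product}
For $k,m\in\IN$ and an integer $b\ge2$, there is a network
$\Pi_k:[-1,1]^k\to[-1,1]$ of depth at most $c_km$ with
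$\|\Pi_k(y)-y_1\cdots y_k\|_*\le c_kb^{-m}$. Here $c_k$ depends only on $k$. The
size and the parameters are bounded in terms of $k$ and $b$.
\end{lem}

\begin{proof}
Let $\pi(z):=1-z^2$, and cut $[-1,1]$ into $b$ equal intervals. Let $T$ be a
continuous zigzag which maps each interval affinely onto $[-1,1]$, and let $I\ge0$
interpolate $\pi$ linearly between their endpoints. On such an interval $[a,a']$
we have $\pi(z)-I(z)=(z-a)(a'-z)=b^{-2}\pi(T(z))$. Iterating this identity gives
\[
 \tilde\pi:=\sum_{j=0}^{m-1}b^{-2j}\,I\circ T^j=\pi-b^{-2m}\,\pi\circ T^m .
\]
Hence $0\le\tilde\pi\le1$ and $\|\tilde\pi-\pi\|_*\le3b^{-m}$. Composing the $m$
maps $(z,w)\mapsto(T(z),w+b^{-2j}I(z))$, started at $w=0$, realizes $\tilde\pi$ as
a network of depth $O(m)$.

Since $uv=\pi(\frac{u-v}2)-\pi(\frac{u+v}2)$, the network
$\mu(u,v):=\tilde\pi(\frac{u-v}2)-\tilde\pi(\frac{u+v}2)$ maps $[-1,1]^2$ into
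$[-1,1]$ and satisfies $\|\mu(u,v)-uv\|_*\le6b^{-m}$. Define $\Pi_1:=y_1$ and
$\Pi_{k+1}:=\mu(\Pi_k,y_{k+1})$, and let $e_k:=\|\Pi_k-y_1\cdots y_k\|_*$. Then
$e_1=0$, $\|\Pi_k\|_{Lip}\le k+e_k$, and
\[
 e_{k+1}\le\|\mu(\Pi_k,y_{k+1})-\Pi_ky_{k+1}\|_*+\|y_{k+1}\|_*\,e_k
 \le6b^{-m}(k+e_k)+2e_k .
\]
The error bound follows by induction. The bounds on depth, size and parameters
follow from (R2) and (R3).
\end{proof}

\begin{lem}\label{lem_holder}
Fix $t\in\IN$, $\beta\ge1$, $K\ge1$ and $\tau>0$. There is a constant $C$ such that
the following holds for all large $n$. For each $g\in C^\beta([0,1]^t,K)$ and each
$M\in\IN$ with $M^t\le n$, there is a network $\tilde g$ of depth at most
$\tau\log n$, size at most $CM^t$ and with parameters bounded by $C$, such that on
$[0,1]^t$
\[
 |\tilde g-g|\le CM^{-\beta},\qquad\|\tilde g\|_{Lip}\le C .
\]
\end{lem}

\begin{proof}
For $a\in\{0,1/M,\dots,1\}^t$, put
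\[
 \Psi_a(x):=M^t\prod_{j=1}^t\sigma\Big(\frac1M-|x_j-a_j|\Big),\qquad
 P_a(x):=\sum_{|\alpha|<\beta}\frac{\partial^\alpha g(a)}{\alpha!}(x-a)^\alpha,
\]
and let $S:=\sum_a\Psi_aP_a$. The $\Psi_a$ form a partition of unity on $[0,1]^t$.
Inside a grid cell only its $2^t$ corners $a$ contribute. For these we have
$|\partial_j\Psi_a|\le M$, $|\partial_jP_a|\le K$ and, by Taylor's theorem,
$|P_a-g|\le KM^{-\beta}$. Hence $|S-g|\le KM^{-\beta}$. Since
$\sum_a\partial_j\Psi_a=0$ and $\beta\ge1$, we also get
\[
 |\partial_jS|=\Big|\sum_a\Psi_a\,\partial_jP_a+\sum_a\partial_j\Psi_a\,(P_a-g)\Big|
 \le(1+2^t)K .
\]
As $S$ is continuous, $\|S\|_{Lip}\le t(1+2^t)K$.

The function $M^{-t}S$ is a linear combination of $O(M^t)$ products, with
coefficients bounded by $K$. Each product has at most $t+\beta$ factors of the
form $\sigma(1/M-|x_j-a_j|)$ or $x_j-a_j$. Each factor is a network of depth one
with bounded size and parameters, is $1$-Lipschitz, and has values in $[-1,1]$.
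Replace every product by the network of Lemma \ref{lem_product}, with
$m:=\lceil(2+\beta)\log_bn\rceil$. Then multiply the sum by $M^t$, in $m$ steps
with factor $M^{t/m}\le b$. The resulting network $\tilde g$ satisfies
\[
 \|\tilde g-S\|_*\lesssim M^{2t}b^{-m}\le n^{-\beta}\le M^{-\beta},
\]
which gives both estimates. By (R2) and (R3), its size is $O(M^t)$, its parameters
are bounded, and its depth is at most $C'm$, where $C'$ depends only on $t$ and
$\beta$. If we fix $b$ large enough, then $C'm\le\tau\log n$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_approx}]
We choose small constants $\tau>0$ and $c\in(0,1)$ below, in this order. If
$cN<1$, the zero network has error at most $K\le K(cN)^{-A}$. Otherwise let $M_k$
be the integer part of $(cN)^{1/t_k}$. Apply Lemma \ref{lem_holder} with $M=M_k$
to each component of $g_k$, and call the resulting network $\tilde g_k$. Let
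$\chi$ and $\chi_F$ be the componentwise projections onto $[0,1]$ and $[-F,F]$,
and put
\[
 f^*_{enc}:=\chi\circ\tilde g_2\circ\chi\circ\tilde g_1\circ\chi,\qquad
 f^*_{dec}:=\chi_F\circ\tilde g_3,\qquad f^*:=f^*_{dec}\circ f^*_{enc}.
\]
Each $\tilde g_k$ is evaluated only on its unit cube. So on all of $\IR^{dr}$, the
function $f^*$ is bounded by $F$ and has Lipschitz constant at most some $C_1$.
The projections are $1$-Lipschitz and fix the values of the corresponding $g_k$,
and the $g_k$ are $K$-Lipschitz. Hence
$\|f^*-f_0\|_Q\lesssim\sum_kM_k^{-\beta_k}\lesssim N^{-A}$.

Both $f^*_{enc}$ and $f^*_{dec}$ have depth at most $2\tau\log n+O(1)$. For small
$\tau$ and large $n$, rule (R1) lets us make their depths exactly $L_1-1$ and
$L-L_1$. By (R4), applied to each of them, their parameters lie in $[-1,1]$. Their
sizes are at most $C''cN$, where $C''$ does not depend on $c$. Since
$f^*_{enc}\ge0$, we have $f^*=f^*_{dec}\circ\sigma_0\circ f^*_{enc}$. This is a
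network of depth $L$ whose $L_1$-th hidden layer has $\tilde d$ units. Its other
widths are at most $C''cN$, and it has at most $2(L+1)C''cN$ nonzero parameters.
For small $c$, Assumption \ref{ass_net} shows that these numbers do not exceed the
$p_j$ and $s$. Adding units with zero parameters gives the widths $p$.
\end{proof}

\subsection{The size of the network class}

\begin{proof}[Proof of Proposition \ref{prop_entropy}]
A hidden unit whose bias and incoming weights vanish has value zero. Deleting or
adding such units, we can write each $f\in\sF$ with all hidden widths equal to
$s$. There are then at most $P:=(L+1)(s+dr+1)^2$ parameters. Classify the networks
by $s$ positions which contain all nonzero parameters, and by the values at these
positions, located in intervals of length $\rho$. This gives at most
$(P\lceil2/\rho\rceil)^s$ classes.

Take two networks in one class and an input in $Q$. Before activation, each unit
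is a sum of at most $s$ terms. By induction, the values in layer $j$ are bounded
by $s^j$ and differ between the networks by at most $j\rho s^j$. For
$1/\rho:=n(L+1)s^{L+1}$, the outputs thus differ by at most $1/n$. Pick one
element of $\sF$ from each nonempty class. The log-cardinality of this net is
$O(sL\log n)=O(N\log(n)^3)$.
\end{proof}

\end{document}
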